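\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.0cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\def\A{\mathrm{A}} \def\Sy{\mathrm{S}} \def\M{\mathrm{M}}
\def\PSL{\mathrm{PSL}} \def\PSU{\mathrm{PSU}} \def\PSp{\mathrm{PSp}}
\def\SL{\mathrm{SL}} \def\SU{\mathrm{SU}} \def\Sp{\mathrm{Sp}}
\def\GL{\mathrm{GL}} \def\AGL{\mathrm{AGL}} \def\GaL{\Gamma\mathrm{L}}
\def\POm{\mathrm{P}\Omega} \def\Aut{\mathrm{Aut}} \def\Cay{\mathrm{Cay}}
\def\soc{\mathrm{soc}} \def\Mult{\mathrm{Mult}} \def\Tr{\mathrm{Tr}}
\def\F{\mathbb{F}} \def\mz{\mathbb{Z}}

\begin{document}
\title{Locally quasiprimitive Cayley graphs on non-abelian simple groups of arbitrary valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
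\maketitle

\begin{abstract}
Let $\Gamma=\mathrm{Cay}(G,S)$ be a connected locally quasiprimitive Cayley graph, of any valency, on a finite non-abelian simple group $G$. This includes the locally primitive graphs, the $2$-arc-transitive graphs and the symmetric graphs of prime valency. Let $T$ be the normal closure of $G$ in $\mathrm{Aut}(\Gamma)$. We prove that if $\Gamma$ is neither normal nor complete, then $S$ is a conjugacy class of involutions, or $(T,G)=(\mathrm{A}_n,\mathrm{A}_{n-k})$ with $k\le 3$, or $(T/Z(T),G)$ is one of nine pairs. In particular, unless $G$ is alternating, $\mathrm{M}_{11}$, $\mathrm{M}_{22}$, $\mathrm{PSU}(3,3)$ or $\mathrm{Sp}(6,2)$, the graph $\Gamma$ is non-normal if and only if it is complete or $S$ is a class of involutions. The proof needs no bound on vertex stabilizers.
\end{abstract}

\section{Introduction}

All groups and graphs considered here are finite, and graphs are simple and undirected. We write $\Aut(\Gamma)$ for the automorphism group of a graph $\Gamma$ and $\Gamma(v)$ for the neighbourhood of a vertex $v$. A transitive permutation group is \emph{quasiprimitive} if all its nontrivial normal subgroups are transitive. A vertex-transitive graph $\Gamma$ is \emph{locally quasiprimitive}, or \emph{locally primitive}, if $\Aut(\Gamma)_v$ induces a quasiprimitive, or primitive, group on $\Gamma(v)$. Symmetric graphs of prime valency and $2$-arc-transitive graphs are locally primitive, and hence locally quasiprimitive.

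Given a group $G$ and an inverse-closed subset $S$ of $G\setminus\{1\}$, the \emph{Cayley graph} $\Cay(G,S)$ has vertex set $G$ and edges $\{x,sx\}$ for $x\in G$ and $s\in S$. We identify $G$ with the regular group of automorphisms given by right multiplication. The graph is \emph{normal} if $G$ is normal in its automorphism group, which is then just $G\rtimes\Aut(G,S)$, where $\Aut(G,S)$ is the stabilizer of $S$ in $\Aut(G)$. If $G$ is non-abelian and $S$ is a union of conjugacy classes, then $x\mapsto x^{-1}$ is an automorphism of the graph which does not normalize $G$, so the graph is not normal.

Let $G$ be a non-abelian simple group. Fang, Ma and Wang~\cite{FMW} proved that if $d\le 20$ or $d$ is a prime, then only finitely many connected locally primitive Cayley graphs of valency $d$ on such groups are non-normal, and they asked for a classification. The problem has mostly been treated one valency at a time: see Xu {\em et al.}~\cite{XFWX1,XFWX2} for valency $3$, Du and Feng~\cite{DF} and Fang {\em et al.}~\cite{FWZ} for valency $4$, and Du {\em et al.}~\cite{DFZ} for valency $5$. For larger prime valencies, Yin {\em et al.}~\cite{YFZC} dealt with solvable stabilizers, and lists of candidates for arbitrary stabilizers are given in~\cite{LL,LM}. Our starting point is the following result of Zhang, Feng, Yin and Wang.

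\begin{theorem}[{\cite[Theorem~1.2]{ZFYW}}]\label{th:seven}
If a connected symmetric Cayley graph $\Gamma$ of valency $7$ on a non-abelian simple group $G$ is not normal, then $G<T\unlhd\Aut(\Gamma)$ with $(T,G)=(\A_n,\A_{n-1})$, where $n$ is one of fifteen explicit integers.
\end{theorem}

We determine the normal closure of $G$ for all valencies at once, under a hypothesis weaker than local primitivity.

\begin{theorem}\label{th:main}
Let $\Gamma=\Cay(G,S)$ be a connected locally quasiprimitive Cayley graph on a non-abelian simple group $G$, and let $T$ be the normal closure of $G$ in $\Aut(\Gamma)$. Then either $\Gamma$ is normal, or $T$ is arc-transitive and one of the following holds:
\begin{enumerate}[\rm (1)]
\item $\Gamma$ is a complete graph;
\item $S$ is a conjugacy class of involutions and $T\cong G\times G$;
\item $(T,G)=(\A_n,\A_{n-k})$ with $k\in\{1,2,3\}$, and a vertex stabilizer in $T$ is sharply $k$-transitive on the $n$ points;
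\item $(T,G)$ is in Table~$\ref{tb:main}$, where in Columns $7$--$9$ the group $T$ may also be a covering group of the group shown.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering\small
\caption{The exceptional pairs}\label{tb:main}
\begin{tabular}{c|ccccccccc}
\hline
 &1&2&3&4&5&6&7&8&9\\ \hline
$T$&$\A_{11}$&$\A_{12}$&$\PSL(2,11)$&$\PSL(2,29)$&$\M_{12}$&$\M_{23}$&$\Sp(6,2)$&$\Omega^+(8,2)$&$\Omega^+(8,2)$\\
$G$&$\A_7$&$\A_7$&$\A_5$&$\A_5$&$\M_{11}$&$\M_{22}$&$\PSU(3,3)$&$\A_9$&$\Sp(6,2)$\\ \hline
\end{tabular}
\end{table}

\begin{corollary}\label{cor:main}
Let $G$ be a non-abelian simple group other than an alternating group, $\M_{11}$, $\M_{22}$, $\PSU(3,3)$ and $\Sp(6,2)$. A connected locally quasiprimitive graph $\Cay(G,S)$ is non-normal if and only if $S=G\setminus\{1\}$ or $S$ is a conjugacy class of involutions.
\end{corollary}

Part (4) accounts for finitely many graphs in total, over all valencies. Columns 3--6 are the pairs met in~\cite{FWZ,YFZC}. We do not decide which of the other columns occur, nor exactly which $n$ occur in part (3). Examples for part (3) with $k=1$ and $k=2$ can be found in~\cite{FMW,XFWX2} and~\cite{PXY}, respectively, and Proposition~\ref{pro:example} gives infinitely many with $k=3$.

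The closest earlier results for arbitrary valency are as follows. Fang, Praeger and Wang~\cite{FPW} described $\Aut(\Gamma)/K$, where $K$ is a maximal intransitive normal subgroup. When $K=1$, the possible groups are known from the classification of exact factorizations; see Liebeck, Praeger and Saxl~\cite{LPS10} and Li, Wang and Xia~\cite[Theorem~1.5]{LWX}. A preliminary arXiv version of~\cite{LWX} also applied exact factorizations to locally primitive Cayley graphs of simple groups, with a conclusion phrased in terms of an almost simple quotient; we do not use that statement. Pan, Xia and Yin~\cite{PXY} treated Cayley graphs on alternating groups that admit an almost simple $2$-arc-transitive group.

The main difficulty is to control the action of $G$ on $K$. In small valency this is done with the list of possible vertex stabilizers, and no such list is available in general. Lemmas~\ref{lm:R}--\ref{lm:Q} show, without one, that $T$ is quasisimple apart from case (2), so that $G$ centralizes $K$. We use the classification of finite simple groups and of their factorizations, but no new computer calculation.

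\section{Preliminaries}

For a prime $p$, the $p$-part and $p'$-part of an integer $n$ are $n_p$ and $n_{p'}$. For a group $X$, we denote by $O_p(X)$ its largest normal $p$-subgroup, by $X^{(\infty)}$ the last term of its derived series, and by $\Mult(X)$ its Schur multiplier. A \emph{covering group} is a perfect central extension, possibly with trivial kernel. The notation $P_i$, $N_i$ for subspace stabilizers is that of~\cite{LPS90}, and facts on individual small groups are taken from~\cite{Atlas}. Unless stated otherwise, a simple orthogonal group has dimension at least $7$, and odd characteristic if its dimension is odd. Both factors of a factorization are understood to be proper.

\begin{proposition}[{\cite[Theorem~1.1 and its proof]{FPW}}]\label{pro:FPW}
Let $\Gamma=\Cay(G,S)$ be connected and non-normal, with $G$ non-abelian simple, and let $A=\Aut(\Gamma)$. Then either $S$ is a union of conjugacy classes and $A=(G\rtimes\Aut(G,S)).2$, or $A$ has an intransitive normal subgroup $K$, possibly trivial, for which one of the following holds.
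\begin{enumerate}[\rm (a)]
\item $A/K$ is almost simple, and its socle contains $GK/K$.
\item $A/K=\AGL(3,2)$, $G=\PSL(2,7)$, and the quotient graph $\Gamma_K$ is complete of order $8$.
\item $GK/K$ is a diagonal subgroup of $\soc(A/K)=L_1\times L_1$, where $L_1$ is $G$, an alternating group or a symplectic group of characteristic $2$. The group $K$ has $m^2$ or $2m^2$ orbits, where $(G,m)$ is $(\A_6,6)$, $(\M_{12},12)$, $(\Sp(4,q),q^2(q^2-1)/2)$ with $q>2$ even, or $(\POm^+(8,q),q^3(q^4-1)/(2,q-1))$. The stabilizer of an orbit in $L_1\times L_1$ has index at most $2$ in $J\times J$, where $|L_1:J|=m$ and $J$ has a non-abelian simple subgroup of index at most $2$.
\end{enumerate}
\end{proposition}

The next three propositions are extracted from the classification of factorizations of simple groups.

\begin{proposition}[{\cite[Theorem~D]{LPS90}, \cite{WW}, \cite[Table~1.1]{LWX}}]\label{pro:An}
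Let $\A_n=GH$.
\begin{enumerate}[\rm (1)]
\item If $n\ge8$, then one factor lies between $\A_{n-k}$ and $\Sy_{n-k}\times\Sy_k$ and the other is $k$-homogeneous, where $1\le k\le5$; or $n=8$ and one factor is $\AGL(3,2)$; or $n=10$ and one factor contains $\A_5\times\A_5$.
\item Let $G$ be non-abelian simple and $G\cap H=1$. Then, up to automorphisms, $G=\A_{n-k}$ and $H$ is sharply $k$-transitive; or $H=\A_{n-1}$; or $H^{(\infty)}=\A_{n-k}$ and $(n,k,G)$ is $(q+1,3,\PSL(2,q))$ with $q\ge7$, $(9,4,\PSL(2,8))$, $(11,4,\M_{11})$ or $(12,5,\M_{12})$.
\end{enumerate}
\end{proposition}

In a factorization of a classical group, one factor is nearly always close to a subspace stabilizer. We need the following weak form of~\cite[Corollary~1.5]{GLWX}. The finitely many exceptions mentioned there are located by the tables of~\cite{GLWX,LX19,LX}.

\begin{proposition}\label{pro:large}
Let $L$ be a classical simple group of untwisted Lie rank at least $4$, other than $\PSL(5,2)$, $\PSU(9,2)$ and $\POm^+(8,q)$. For every factorization of $L$ there is a row of Table~$\ref{tb:large}$ such that $L=I/Z(I)$, and one of the factors lies in $M$ and has a section isomorphic to $I_0$.
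\end{proposition}

\begin{table}[h]
\centering\small
\caption{Large factors; $V$ is the natural module of $I$}\label{tb:large}
\begin{tabular}{clllll}
\hline
Row&$I$&$M$&$I_0$&$|I|/|I_0|$&$|V|\ge$\\ \hline
1&$\SL(n,q)$&$P_1$, $P_{n-1}$&$\SL(n-1,q)$&$q^{n-1}(q^n-1)$&$q^n$\\
2&$\Sp(n,q)$&$P_1$, $N_2$&$\Sp(n-2,q)$&$q^{n-1}(q^n-1)$&$q^n$\\
3&$\SU(2m,q)$&$N_1$&$\SU(2m-1,q)$&$q^{2m-1}(q^{2m}-1)$&$q^{4m}$\\
4&$\Omega(2m+1,q)$, $q$ odd&$N_1^\varepsilon$&$\Omega^\varepsilon(2m,q)$&$q^m(q^m+\varepsilon)$&$q^{2m}$\\
5&$\Sp(2m,q)$, $q$ even&$\mathrm{O}^\varepsilon(2m,q)$&$\Omega^\varepsilon(2m,q)$&$q^m(q^m+\varepsilon)$&$q^{2m}$\\
6&$\Omega^\delta(2m,q)$&$N_1$&$\Omega(2m-1,q)$&$q^{m-1}(q^m-\delta)$&$q^{2m}$\\
7&$\Omega^\delta(2m,q)$&$P_1$, $N_2^\pm$&$\Omega^\varepsilon(2m-2,q)$&$q^{2m-2}(q^m-\delta)(q^{m-1}+\varepsilon)$&$q^{2m}$\\ \hline
\end{tabular}
\end{table}

\begin{proposition}\label{pro:small}
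Let $L=GH$, where $L$ and $G$ are non-abelian simple, $L$ is not alternating, and $G\cap H$ is isomorphic to a quotient of $\Mult(L)$.
\begin{enumerate}[\rm (1)]
\item {\rm(\cite{HLS})} $L$ is not an exceptional group of Lie type.
\item {\rm(\cite{Giudici})} If $L$ is sporadic, then $(L,G)$ is $(\M_{12},\M_{11})$, $(\M_{23},\M_{22})$, $(\M_{24},\M_{23})$ or $(\mathrm{HS},\M_{22})$; or $(L,G,H)=(\M_{12},\PSL(2,11),\M_9{:}2)$; or $(L,G)=(\M_{24},\PSL(2,23))$ and $H$ is $\mathrm{P\Sigma L}(3,4)$ or $2^4{:}\A_7$.
\item {\rm(\cite[Theorem~3]{BL}, \cite[Theorem~1.2]{LWX})} If $L$ is classical and $G\cap H=1$, then $(L,G)$ is in Table~$\ref{tb:main}$, or is $(\PSL(2,59),\A_5)$, or is $(\Sp(2m,q),\Omega^-(2m,q))$ with $q$ even, $m\ge3$ odd and $H\le O_2(P_m){:}(q^m-1).m$.
\item {\rm(\cite[Theorem~1.3 and Section~3]{LWX})} If $L$ is classical, $G\cap H\ne1$ and $H$ is non-solvable, then either $(L,G)$ is in Columns $7$--$9$ of Table~$\ref{tb:main}$, or $L=\Omega(7,3)$, $G$ is $\PSL(4,3)$ or $\A_9$, and $|G\cap H|$ is even.
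\end{enumerate}
\end{proposition}

For a non-abelian simple group $L$, let $\mu_p(L)$ be the least order of an elementary abelian $p$-group on which some covering group of $L$ acts nontrivially.

\begin{proposition}\label{pro:mu}
\begin{enumerate}[\rm (1)]
\item If $L$ is classical of characteristic $p$ with natural module $V$, then $\mu_p(L)\ge|V|$, except that $\mu_p(\PSU(4,q))=q^6$. In the defining characteristic, $\mu_p(\mathrm{G}_2(q))\ge q^6$ and $\mu_p(\mathrm{F}_4(q))\ge q^{25}$. Also $\mu_p(\A_n)\ge p^{n-2}$ for $n\ge9$.
\item If $\mu_p(L)\le|L|_p$, then either $L$ is alternating and $p=2$, or $L$ is isomorphic to a group of Lie type of characteristic $p$.
\item There is at most one prime $p$ such that $L$ itself acts nontrivially on an elementary abelian $p$-group of order dividing $|L|$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), see~\cite[Proposition~5.3.7 and Section~5.4]{KL}. In (2), write $|L|_p=p^e$, so that $L$ has a faithful projective representation of degree at most $e$ in characteristic $p$. For $L=\A_n$ and $p$ odd, this is excluded by (1) if $n\ge9$; if $n\le8$, then $|L|_p\le9<\mu_p(L)$. Sporadic groups are excluded by the minimal degrees in~\cite{Jansen}, noting that a faithful irreducible module in characteristic $2$ for a triple cover is a space over $\F_4$. Let $L$ be of Lie type over $\F_q$ with $p\nmid q$, with untwisted rank $l$ and Weyl group $\mathcal W$. A Sylow $p$-subgroup normalizes a maximal torus, so $p^e\le|\mathcal W|_p(q+1)^l$. Compare this, or the exact value of $e$ for the smallest groups, with the Landazuri--Seitz bounds~\cite[Theorem~5.3.9]{KL}. Apart from groups isomorphic to alternating groups or to groups of characteristic $p$, only $(L,p,e)=(\PSU(4,3),2,7)$ remains, and $3^6$ does not divide $|\GL(7,2)|$.

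By (2), part (3) could fail only for $\A_5$, $\A_6$, $\PSL(2,7)$ or $\PSU(4,2)$. For an odd prime $p$, none of these embeds in $\GL(e,p)$.
\end{proof}

\begin{proposition}\label{pro:MZ}
Let $H$ be a group with $O_p(H)=1$, and let $a>1$ be a power of $p$ with $|H|_{p'}<2a$. Then $|H|_p<a^2$.
\end{proposition}

\begin{proof}
Let $H$ act on the cosets of a Sylow $p$-subgroup $P$. By Mazurov and Zenkov~\cite{MZ}, some three Sylow $p$-subgroups intersect in $O_p(H)=1$. Thus $|P|=|\beta^P||\gamma^{P_\beta}|$ for some cosets $\beta,\gamma$. Both factors are powers of $p$ less than $2a$, so they are at most $a$. If both equal $a$, then the two orbits meet, and hence coincide. This is impossible because $P_\beta$ fixes $\beta$.
\end{proof}

\begin{proposition}\label{pro:Hering}
Let $W$ be a vector space of dimension $m\ge3$ over a finite field $F$ of characteristic $p$, and let $w=|W|$. Let $F^*\le H_1\le\GL(W)$, where $H_1$ is transitive on $W\setminus\{0\}$ and $|H_1/F^*|_{p'}<w$. Let $Y$ be the normalizer of $H_1$ in $\GaL(W)$. Then one of the following holds.
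\begin{enumerate}[\rm (1)]
\item $Y\le\GaL(a,r)$, where $a\in\{1,2\}$, $r^a=w$ and $F\subseteq\F_r$. In this case $|H_1|_p\le m_p$ if $a=1$, $|H_1|_p\le\sqrt w\,(m/2)_p$ if $a=2$, and a nontrivial element of $H_1$ fixes at most $\sqrt w$ vectors.
\item $|F|=3$, $m\in\{4,6\}$ and $|H_1|_3\le3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Hering's theorem (see~\cite[Lemma~3.1]{LPS10}) to $Y$. If $Y$ is not as in (1), and does not normalize $2^{1+4}<\GL(4,3)$ or $\SL(2,13)<\GL(6,3)$, which give (2), then it has a normal subgroup $Y_0$ that is $\SL(a,r)$ with $a\ge3$, $\Sp(a,r)'$ with $a\ge4$, $\mathrm{G}_2(r)'$ with $a=6$, or $\A_7$ with $(a,r)=(4,2)$, where $r^a=w$. The centralizer of $Y_0$ is intransitive, so $Y_0\le H_1$. But $|Y_0/Z(Y_0)|_{p'}>w$, a contradiction. The remaining claims in (1) are immediate from the structure of $\GaL(a,r)$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

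We work under the following assumption until the proof of the theorem.

\medskip
\noindent{\bf Assumption:} $\Gamma$ is a connected, locally quasiprimitive, non-normal Cayley graph on a non-abelian simple group $G$; $A=\Aut(\Gamma)$; $T$ is the normal closure of $G$ in $A$; $\{u,v\}$ is an edge; and $H=T_v$.

\medskip
Thus $T$ is perfect, $T=GH$, $G\cap H=1$ and $H\ne1$. If $H$ leaves an object $\Delta$ invariant, such as a normal subgroup of $H$, or a subset or subspace in some action of $T$, we put $\Delta(v^t)=\Delta^t$ for $t\in T$. The first lemma collects standard consequences of connectivity.

\begin{lemma}\label{lm:local}
Under Assumption, the following hold.
\begin{enumerate}[\rm (1)]
\item Every normal subgroup of $A$ is semiregular or arc-transitive. In particular $T$ is arc-transitive, and moreover $T=\langle T_u,T_v\rangle$.
\item Distinct vertices have distinct neighbourhoods.
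\item If $H$ is non-solvable, then $H^{(\infty)}$ is transitive on $\Gamma(v)$.
\item Let $U=O_r(H)\ne1$ for a prime $r$. Then either $U$ is an elementary abelian minimal normal subgroup of $A_v$ acting regularly on $\Gamma(v)$, or $U$ fixes $\Gamma(v)$ pointwise, $U(u)\neq U$, and $U$ is not a Sylow subgroup of $H$.
\item Let $T$ act transitively on a set $\Omega$, and let $\Delta$ be a proper $H$-invariant subset fixed pointwise by $H^{(\infty)}\neq1$. Then $\Delta\cap\Delta(u)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $G$ is simple and transitive, $\Gamma$ is not bipartite. Let $N\unlhd A$ with $N_v\ne1$. By connectivity $N_v$ acts nontrivially on $\Gamma(v)$, and therefore transitively. So $\langle N_u,N_v\rangle$ is edge-transitive, hence vertex-transitive, and (1) follows. In particular, no nontrivial subgroup of $H$ is normalized by both $T_u$ and $T_v$.

The transpositions of vertices with equal neighbourhoods generate an intransitive normal subgroup of $A$. It is semiregular by (1), which gives (2). If $H^{(\infty)}$ fixes $u$, then it equals $T_u^{(\infty)}$ and is trivial. Since $H^{(\infty)}\unlhd A_v$, this gives (3).

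In (4) we have $U(u)\ne U$. If $U$ fixes $\Gamma(v)$ pointwise, then $U$ and $U(u)$ are distinct normal $r$-subgroups of $T_{uv}$ of equal order, so $U$ is not Sylow in $H$. Otherwise $A_v^{\Gamma(v)}$ is a primitive affine group with socle $U^{\Gamma(v)}$, and its point stabilizer has no nontrivial normal $r$-subgroup. Hence $O_r(T_{uv})$ fixes $\Gamma(v)$ pointwise, and so is the largest normal $r$-subgroup of the kernel of $T_v$ on $\Gamma(v)$. It is thus normalized by $T_v$, and by symmetry by $T_u$. So $U_u\le O_r(T_{uv})=1$, and (4) follows.

In (5), the set $\Delta(v)\cap\Delta(u)$ does not depend on $u\in\Gamma(v)$, by (3). By connectivity it is the same for all edges. It is therefore $T$-invariant, and so empty.
\end{proof}

In Lemmas~\ref{lm:R}--\ref{lm:Lie} we suppose in addition that $\Gamma$ is not complete and that $A$ has a normal subgroup $K$ as in Proposition~\ref{pro:FPW}. By Lemma~\ref{lm:local}, $K$ is semiregular, so $|K|$ is a proper divisor of $|G|$. Put $R=K\cap T$ and $L=T/R$.

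\begin{lemma}\label{lm:R}
There is a normal subgroup $Q$ of $A$ inside $R$ such that $Z:=R/Q$ is central in $T/Q$, and either $Q=1$ or the following hold for some prime $p$: $Q$ is a Sylow $p$-subgroup of $R$, and both $G$ and $T/Q$ act nontrivially on an elementary abelian section of $Q$.
\end{lemma}

\begin{proof}
A chief factor of $A$ that is centralized by $G$ is centralized by $T$. Suppose that $R$ contains a chief factor $B^k$ of $A$ with $B$ non-abelian simple. Then $4^k$ divides $|G|$, so $|G|$ does not divide $k!$, and $G$ normalizes each copy of $B$. Since $|B|<|G|$ and $\mathrm{Out}(B)$ is solvable, $G$ centralizes $B^k$. Then so does $T$, which is absurd because $R\le T$. Thus $R$ is solvable.

If $G$ centralizes all chief factors of $A$ inside $R$, put $Q=1$. Otherwise, by Proposition~\ref{pro:mu}(3), those it does not centralize are $p$-groups for a single prime $p$. For each prime $r\ne p$, the $r$-chief factors of $R$ are then central, so $R$ has a normal $r$-complement. Hence $R$ has a normal Sylow $p$-subgroup $Q$, and $Q$ acts trivially on the chief factors of $A$ inside it. In both cases $R/Q$ lies in the hypercenter of the perfect group $T/Q$, and is therefore central.
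\end{proof}

As $G\cap R=H\cap R=1$, we may also regard $G$ and $H$ as subgroups of $L$. Then $L=GH$. We write $D$ for the intersection of $G$ and $H$ \emph{in $L$}.

\begin{lemma}\label{lm:simple}
The group $L$ is simple, and $G$ and $H$ are proper subgroups of $L$. Moreover, $D$ has a normal subgroup of order $|Q|$ with quotient isomorphic to $Z$.
\end{lemma}

\begin{proof}
Note that $L\cong TK/K$ is the normal closure of $GK/K$ in $A/K$, and that $Z$ is a quotient of $\Mult(L)$. We go through the cases of Proposition~\ref{pro:FPW}.

In case (b), $|K|=21$, so $Q=1$. The Sylow $3$- and $7$-subgroups of $L=\AGL(3,2)$ are cyclic, so $Z=1$. Then $|H|=8$, whereas the valency of $\Gamma$ is divisible by $7$. This contradicts the arc-transitivity of $T$.

In case (c), $L=L_1\times L_1$, so $Z$ is a $\{2,3\}$-group. Up to a factor $2$, the order of $K$ is $10$, $660$, $4(q^2+1)$ or $q^6(q^2-1)(q^6-1)$, respectively. In view of Proposition~\ref{pro:mu}(2), some prime $\ell\ge5$ divides $|K|$ but not $|Q|$. Hence $\ell$ divides $|K:R|$. Now $H$ is a normal subgroup of index $|K:R|$ in $(TK)_v$, and $(TK)_v$ is isomorphic to the stabilizer in $L$ of a $K$-orbit. This stabilizer contains, with index dividing $4$, a product of two simple groups, each of order at least $|G|/(2m)>|K|$. Both lie in $H$, so $|K:R|$ divides $4$, a contradiction.

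So case (a) holds and $L$ is simple. Suppose that $L=G$. Then $T/Q=Z\times G$ is perfect, so $T=Q\rtimes G$ with $Q\ne1$. Now $|H|=|Q|$, and Lemma~\ref{lm:local}(4) shows that $H$ is an abelian $p$-group. Let $\overline Q=Q/\Phi(Q)$. Since $T/\Phi(Q)=\overline Q\rtimes G$ is perfect, $G$ is faithful on $\overline Q$, and so $\overline Q\rtimes G$ is faithful on the cosets of $G$. In this action the image $\overline H$ of $H$ is abelian and transitive, and hence self-centralizing. Thus $1\ne C_{\overline Q}(\overline H)\le\overline H$, contrary to $H\cap Q=1$. Therefore $G<L$. Also $H<L$, because $R$ is intransitive.

Finally, $D$ is the isomorphic image of $(RG)_v$. Since $QG$ is a transitive normal subgroup of $RG$ with quotient $Z$, the subgroup $(QG)_v$ has order $|Q|$ and is normal in $(RG)_v$ with quotient $Z$.
\end{proof}

The next two lemmas show that $Q=1$.

\begin{lemma}\label{lm:parabolic}
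Suppose that $Q\ne1$. Then $L$ is classical of characteristic $p$ and, up to automorphisms, $G=I_0\le M$ as in Table~$\ref{tb:large}$, in Row $3$ with $m\ge3$, in Row $4$ or $5$ with $\varepsilon=-$ and $m\ge4$, or in Row $6$ with $\delta=+$ and $m\ge4$. Moreover, $H$ fixes a totally singular $m$-space $W$ and is transitive on its points, and with $w=|W|$ we have
\begin{equation}\label{eq:H}
|H|_{p'}<w,\qquad |H|_p\ge|L:G|_p\,w^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu=\mu_p(L)$. By Lemmas~\ref{lm:R} and~\ref{lm:simple}, $D$ has a normal Sylow $p$-subgroup, and
\begin{equation}\label{eq:D}
|D|_p\ge\mu,\qquad |D|_{p'}=|Z|.
\end{equation}
In particular, Proposition~\ref{pro:mu}(2) applies to both $G$ and $L$.

Suppose that $L=\A_n$, so that $p=2$. If $n\le8$, then $|G|_2\le8<\mu$. If $n\ge9$, then $|D|_2\ge2^{n-2}$, so $n$ is a power of $2$ and $D$ contains a Sylow $2$-subgroup of $L$. Both factors are then transitive, contrary to Proposition~\ref{pro:An}(1). So $L$ is not alternating, and is of Lie type of characteristic $p$.

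\medskip
\noindent{\bf Step 1:} {\em the groups not covered by Proposition~$\ref{pro:large}$.}
Choose maximal subgroups $M_1\ge G$ and $M_2\ge H$ of $L$. By \eqref{eq:D}, $|M_1|_p|M_2|_p\ge\mu|L|_p$. In the list of maximal factorizations~\cite[Tables~1--5]{LPS90}, this inequality and Proposition~\ref{pro:mu}(1) leave, up to automorphisms, only the following types of pairs:
\begin{enumerate}[\rm (i)]
\item $L=\PSL(4,q)$, with $\PSp(4,q)$ and $P_1$;
\item $L=\Sp(6,q)$, $q$ even, with $\mathrm{G}_2(q)$ and $P_1$, or with $\mathrm{O}^-(6,q)$ and $P_3$;
\item $L=\POm^+(8,q)$, with $N_1=\Omega(7,q)$ and $P_4$.
\end{enumerate}
In each case the Levi factor of the parabolic subgroup has $p$-part less than $\mu$. As $G$ is simple and $|G|_p\ge\mu$, the parabolic subgroup is $M_2$.

In (i) and (ii), $|M_1^{(\infty)}|_p\le\mu$. Hence $G=M_1^{(\infty)}$ and $|D|_p=|G|_p$, and $H$ contains a Sylow $p$-subgroup of $L$. Thus $H$ lies in a parabolic subgroup $P\le M_2$ and contains all $p$-elements of $P$. We have $L=GP$, which forces $P=M_2$: this follows from the same tables, together with the fact that $\PSp(4,q)$ is intransitive on incident point-hyperplane pairs. So $D$ contains all $p$-elements of $G\cap M_2$. But $G\cap M_2$ is a maximal parabolic subgroup of the rank $2$ group $G$, and its Sylow $p$-subgroup is not normal, a contradiction.

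In (iii), $|G|_p\ge q^8$ gives $G=\Omega(7,q)$; see the lists in~\cite{BHR}. Thus $G=I_0$ in Row 6.

\medskip
\noindent{\bf Step 2:} {\em the large factor is $G$.}
Let $L$ be covered by Proposition~\ref{pro:large}, and suppose that $H$ has a section $I_0$. As $Z$ is a $p'$-group, $|L||Z|$ divides $c|I|$, where $c=2$ if $L$ is orthogonal with $q$ odd, and $c=1$ otherwise. By \eqref{eq:D} and Table~\ref{tb:large},
\[
|G|_{p'}=|L:H|_{p'}|Z|\le c\,(|I|/|I_0|)_{p'}<|V|\le\mu\le|G|_p .
\]
However, $G$ is alternating or of Lie type of characteristic $p$, and the order formulae give $|G|_p<|G|_{p'}$. So $G\le M$ has a section $I_0$, and hence $G\cong I_0$.

From now on we include case (iii). If $L$ is orthogonal with $q$ odd, then $G$ contains an involution whose $(-1)$-eigenspace has dimension $2$, and its preimages in $\mathrm{Spin}(V)$ have order $4$. Since $G$ lifts to $T/Q$, the kernel of $\mathrm{Spin}(V)\to\Omega(V)$ has trivial image in $T/Q$. So in all cases $T/Q$ is a quotient of $I$, and \eqref{eq:D} gives
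\begin{equation}\label{eq:HI}
|H|_{p'}\le(|I|/|I_0|)_{p'},\qquad |H|_p\ge(|I|/|I_0|)_p\,|V|.
\end{equation}

\noindent{\bf Step 3:} {\em $H$ lies in $P_m$.}
In Rows 1 and 2, $G$ fixes a point or a hyperplane of $V$, so $H$ is transitive on the points of $V$. Proposition~\ref{pro:Hering} then gives $|H|_p<|V|$, contrary to \eqref{eq:HI}. In the other rows, let $a=q^{2m}$ (Row 3), $a=q^m$ (Rows 4--6) or $a=q^{2m-1}$ (Row 7). By \eqref{eq:HI}, $|H|_{p'}<2a$ and $|H|_p\ge a^2$. So $O_p(H)\ne1$ by Proposition~\ref{pro:MZ}, and by the Borel--Tits theorem $H$ lies in a maximal parabolic subgroup $P$.

Now $L=GP$, and so $G$ lies in no parabolic subgroup. By~\cite[Tables~1--4]{LPS90}, $P$ is the stabilizer of a totally singular $m$-space $W$, and either $(L,G)$ is as in the statement, or we are in Row 7 with $(\delta,\varepsilon)=(+,-)$ and $m\ge5$. Note that $P=(G\cap P)H$.

In Row 7, $G\cap P$ fixes the intersection of $W$ with a nondegenerate $(2m-2)$-space of minus type, which has codimension $2$ in $W$. So $H$ is transitive on the subspaces of codimension $2$ in $W$. By~\cite{Kantor}, either $H$ induces at least $\PSL(W)$, or $(m,q)=(5,2)$ and $H$ induces $31{:}5$. The former contradicts \eqref{eq:HI}, and the latter is impossible because $3$ divides $|L:G|$.

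In the remaining cases $G\cap P$ fixes a hyperplane of $W$, namely $W\cap x^\perp$ for a nonsingular vector $x$ fixed by $G$, or in Row 5 the set of zeros in $W$ of the quadratic form fixed by $G$. So $H$ is transitive on the hyperplanes of $W$, and hence on its points. Finally \eqref{eq:H} follows from \eqref{eq:HI}.
\end{proof}

\begin{lemma}\label{lm:Q}
We have $Q=1$. Thus $T$ is a covering group of $L$ with center $Z$, and $D\cong Z$.
\end{lemma}

\begin{proof}
Suppose not, and use the notation of Lemma~\ref{lm:parabolic}. Let $N$ be the unipotent radical of the stabilizer of $W$ in $L$. Since $H$ is irreducible on $W$, we have $U:=O_p(H)=H\cap N$. Let $H_1\le\GL(W)$ be generated by the scalars and the group induced by the preimage of $H$ in $I$. Put $k=|H:U|_p=|H_1|_p$. Proposition~\ref{pro:Hering} applies to $H_1$.

If $L=\POm^+(8,q)$, then $|H|_p\le q^6\cdot2q^2<q^{11}$, contrary to \eqref{eq:H}. In all other cases the bounds in Proposition~\ref{pro:Hering} give $k<|L:G|_p\le w$, since $|L:G|_p$ is $w$ in Rows 4 and 5, and $w/q$ in Rows 3 and 6. So \eqref{eq:H} yields
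\begin{equation}\label{eq:U}
|U|>w^2,\quad\text{and}\quad |U|\ge3^{3m-2}\ \text{ in case (2) of Proposition~\ref{pro:Hering}.}
\end{equation}
We show that both alternatives of Lemma~\ref{lm:local}(4) contradict this.

\medskip
\noindent{\bf Case 1:} {\em $U$ is a minimal normal subgroup of $A_v$.}
As $L\ne\POm^+(8,q)$, the automorphisms of $L$ induced by $A_v$ come from a group $\widetilde Y$ of semilinear similarities of $V$. We have $W\le[V,U]\le W^\perp$, so $W$ is the set of singular vectors of $[V,U]$. Hence $\widetilde Y$ fixes $W$ and normalizes $H_1$.

Let $N_0=C_N(W^\perp)$. Then $|N:N_0|\le w$, and $g\mapsto g-1$ embeds $N_0$ in $\mathrm{Hom}_{\F_p}(V/W^\perp,W)$ as a $\widetilde Y$-module. Since $U$ is irreducible under $\widetilde Y$ and $|U|>w$, we have $U\le N_0$. In case (2) of Proposition~\ref{pro:Hering}, $L$ is orthogonal and $|U|\le3^{m(m-1)/2}<3^{3m-2}$, a contradiction.

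In case (1), $\widetilde Y$ normalizes a field $\F_r$ of endomorphisms of $W$. Taking adjoints makes $V/W^\perp$ an $\F_r$-space too, and each element of $\widetilde Y$ acts semilinearly on the two spaces with the same field automorphism. Now $\mathrm{Hom}_{\F_p}(V/W^\perp,W)$ is the direct sum, over $\sigma\in\Aut(\F_r)$, of the spaces of $\sigma$-semilinear maps. Since $\Aut(\F_r)$ is abelian, each summand is $\widetilde Y$-invariant, and it has order $r^{a^2}=w^a\le w^2$. Hence $|U|\le w^2$, a contradiction.

\medskip
\noindent{\bf Case 2:} {\em $U$ fixes $\Gamma(v)$ pointwise.}
For $x\in\Gamma(v)$, the group $U(x)$ is a $p$-subgroup of $H$ of order $|U|$, so $|U:U\cap U(x)|\le k$. We claim that
\begin{equation}\label{eq:claim}
\text{if $x_1,\dots,x_s\in\Gamma(v)$ and $W\cap W(x_1)\cap\dots\cap W(x_s)=0$, then $|U|\le k^s$.}
\end{equation}
Let $g\in U\cap U(x_1)\cap\dots\cap U(x_s)$, regarded as a unipotent element of $I$. It suffices to show that $g=1$. If $W^\perp=W$, then $V(g-1)$ lies in $W$ and in each $W(x_i)$, so $g=1$. Otherwise we are in Row 4, and the same argument gives $V(g-1)^2=0$. Then $V(g-1)$ is totally singular. It lies in $W^\perp$, and hence in $W$; likewise it lies in each $W(x_i)$. Again $g=1$, and \eqref{eq:claim} follows.

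Since $U(u)\ne U$, some element of $U(u)$ acts nontrivially on $W$. It fixes $W_1=W\cap W(u)$ pointwise, so $W_1\neq W$. In case (2) of Proposition~\ref{pro:Hering}, the irreducibility of $H$ on $W$ provides $m$ images of $W_1$ under $H$ with trivial intersection. So $|U|\le3^m$ by \eqref{eq:claim}, contrary to \eqref{eq:U}. In case (1), $|W_1|\le\sqrt w$. The number of nonzero vectors in $W_1\cap W_1^y$, averaged over $y\in H_1$, is $(|W_1|-1)^2/(w-1)<1$. Thus $W\cap W(u)\cap W(u^y)=0$ for some $y\in H$, and \eqref{eq:claim} gives $|U|\le k^2<w^2$. This final contradiction shows that $Q=1$, and the rest follows from Lemmas~\ref{lm:R} and~\ref{lm:simple}.
\end{proof}

It remains to determine $T$. We shall often use that the subgroups $G$ and $H$ of $L$ both lift isomorphically to $T$. By Gasch\"utz's theorem, neither of them contains a Sylow $\ell$-subgroup of $L$ if the prime $\ell$ divides $|Z|$.

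\begin{lemma}\label{lm:alt}
If $L=\A_n$, then $Z=1$, and Theorem~$\ref{th:main}(3)$ holds or $(T,G)$ is in Column $1$ or $2$ of Table~$\ref{tb:main}$.
\end{lemma}

\begin{proof}
If $3$ divides $|Z|$, then $n\in\{6,7\}$ and $|G|_3|H|_3=27$, so one factor contains a Sylow $3$-subgroup, a contradiction. Suppose that $|Z|$ is even. Double transpositions lift to elements of order $4$ in $2.\A_n$, so neither factor contains one. Hence $n\ge8$, and Proposition~\ref{pro:An}(1) leaves only $n=8$, $G=\PSL(2,7)$ and $H\le\A_8\cap(\Sy_3\times\Sy_5)$. But then $|H|=240$ does not divide $360$. Thus $Z=1$.

Now apply Proposition~\ref{pro:An}(2). If $G=\A_{n-k}$, then the lemma follows, since by Jordan's theorem $k\le3$ or $H$ is $\M_{11}$ or $\M_{12}$. If $H=\A_{n-1}$, then $\Gamma$ is complete. In the remaining cases, let $\Delta$ be the $k$-set fixed pointwise by $H^{(\infty)}=\A_{n-k}$. By Lemma~\ref{lm:local}(5), $\Delta\cap\Delta(x)=\emptyset$ for all $x\in\Gamma(v)$. So $\mathrm{Alt}(\Delta)$ fixes every neighbour of $v$, and by Lemma~\ref{lm:local}(2) it fixes $v$. Hence $|G|=|T:H|\le2\binom nk$, which is false for each of the listed triples $(n,k,G)$.
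\end{proof}

\begin{lemma}\label{lm:spor}
If $L$ is sporadic, then $(T,G)=(\M_{12},\M_{11})$ or $(\M_{23},\M_{22})$.
\end{lemma}

\begin{proof}
We exclude the other possibilities in Proposition~\ref{pro:small}(2).

Let $(T,G)=(2.\M_{12},\M_{11})$ or $(\M_{24},\M_{23})$. Then $|H|=24$, so $A_v^{\Gamma(v)}$ is a primitive affine group of degree $3$, $4$ or $8$. Degrees $3$ and $4$ are excluded by~\cite{XFWX1} and~\cite{DF}, which show that in these valencies $G$ is alternating or $(T,G)=(\M_{12},\M_{11})$. In degree $8$ we have $|T_{uv}|=3$. No irreducible subgroup of $\GL(3,2)$ has a normal subgroup of order $3$, so $T_{uv}$ is the kernel of $T_v$ on $\Gamma(v)$, and likewise of $T_u$ on $\Gamma(u)$. Then $T_{uv}\unlhd T$, a contradiction.

Let $L=\mathrm{HS}$. Then $|H|$ is $100$ or $200$, so $H$ has a normal Sylow subgroup $U$ of order $25$. By Lemma~\ref{lm:local}(4), the normalizer of $U$ in $\Aut(L)$ is irreducible on $U$. It contains a Sylow subgroup $5^{1+2}$, and so induces at least $\SL(2,5)$ on $U$. There is no such subgroup in $\mathrm{HS}.2$.

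Let $(T,H)=(\M_{12},\M_9{:}2)$. In one of the actions of $T$ on $12$ points, the vertices correspond to the configurations consisting of a $2$-set and a point outside it. By Lemma~\ref{lm:local}(4), $T_{uv}$ is a Sylow $2$-subgroup of $H$, and its orbits on the $12$ points have lengths $1,1,2,8$. So $u$ and $v$ have the same $2$-set, contrary to connectivity.

Let $(T,H)=(\M_{24},\mathrm{P\Sigma L}(3,4))$. The vertices are the $3$-sets $\Delta$ with a distinguished point, and $\Delta(v)\cap\Delta(u)=\emptyset$ by Lemma~\ref{lm:local}(5). The group $\PSL(3,4)$ is transitive on the ordered collinear triples, and on the ordered triangles, of the plane of order $4$. So $v$ is adjacent to all three vertices with $3$-set $\Delta(u)$. As this holds for every edge, these three vertices have the same neighbourhood, contrary to Lemma~\ref{lm:local}(2).

Let $(T,H)=(\M_{24},2^4{:}\A_7)$, and let $\Delta$ be the octad fixed by $H$. Then $\Delta(u)\ne\Delta$, and $O_2(H)$ fixes no octad other than $\Delta$. So $T_{uv}\cong\A_7$ by Lemma~\ref{lm:local}(4). This group has orbits of lengths $1$ and $7$ on $\Delta$, so $\Delta\cap\Delta(u)=\emptyset$. Hence $T_{uv}$ lies in a trio group, whose order is not divisible by $5$, a contradiction.
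\end{proof}

\begin{lemma}\label{lm:Lie}
If $L$ is of Lie type and not alternating, then Theorem~$\ref{th:main}(4)$ holds.
\end{lemma}

\begin{proof}
Suppose not. By Proposition~\ref{pro:small}(1), $L$ is classical, say of characteristic $p$.

\medskip
\noindent{\bf Case 1:} $Z\ne1$.
Neither $\PSL(4,3)$ nor $\A_9$ lifts to $2.\Omega(7,3)$, so $H$ is solvable by Proposition~\ref{pro:small}(4). By~\cite[Theorem~1.1]{LX}, the factorization $L=GH$ appears in Table~1.1 or Table~1.2 of~\cite{LX}.

Consider Table~1.1 of~\cite{LX}. As $G$ is simple, up to isomorphism $(L,G)$ is $(\Omega(2m+1,q),\Omega^-(2m,q))$ with $m\ge2$ and $q$ arbitrary, $(\PSU(2m,q),\SU(2m-1,q))$ with $m\ge2$, or $(\POm^+(2m,q),\Omega(2m-1,q))$ with $m\ge3$. Moreover, $H$ fixes a totally singular $m$-space $W$ and induces on it a subgroup of $\GaL(1,w)$, where $w=|W|$. As in Lemma~\ref{lm:parabolic}, $H$ is transitive on the points of $W$.

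In the first family $G$ does not lift to any proper covering group of $L$. In the second, $L$ is not $\PSU(4,3)$ or $\PSU(6,2)$, since $\PSL(2,9)$ and $\PSL(3,4)$ have no solvable point-transitive subgroup, and $L\neq\PSU(4,2)$ as $G$ is simple. In the third, $q$ is odd, since $Z\ne1$ and $(L,G)$ is not in Table~\ref{tb:main}. Hence $Z$ is a $p'$-group and $|H|_p=w/q$. By Zsigmondy's theorem, $H$ has an element $t$ whose order is a prime dividing $w-1$ but no smaller number $p^i-1$ with $i\ge1$. Since $|O_p(H)|<w$, the element $t$ centralizes $O_p(H)$. So $O_p(H)$ corresponds to a space of $t$-invariant hermitian, respectively alternating, forms on $V/W$. As $t$ is irreducible on $V/W$, there are at most $\sqrt w$ such forms, and no nonzero alternating one if $m$ is odd. Together with $|H:O_p(H)|_p\le m_p$, this gives $|H|_p<w/q$, a contradiction.

In Table~1.2 of~\cite{LX}, a simple factor can occur only in rows 1--6, 11--16, 18--20 and 22--28. Rows 25 and 26 give Columns 9 and 8 of Table~\ref{tb:main}. In rows 2 and 18, $\Mult(L)=1$, and in row 6, $|G||H|<|L|$. In rows 1, 3--5, 11--16, 19, 24 and 28, $G$ does not lift to a proper covering group of $L$. Four rows remain.
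\begin{itemize}
\item Row 20: $(L,G)=(\PSU(4,3),\PSL(3,4))$. Both factors have even order and $L$ has one class of involutions, so $|Z|=|D|$ is even. But $G$ does not lift to $2.L$.
\item Row 22: $(L,G)=(\Omega(7,3),\mathrm{G}_2(3))$ and $H\le3^5{:}2^4.\AGL(1,5)$. Since $40$ divides $|H|$, the group $H$ is irreducible on $3^5$. This contradicts $|H|_3\in\{3^3,3^4\}$.
\item Row 23: $(L,G)=(\Omega(7,3),\Sp(6,2))$ and $H\le3^{3+3}{:}13{:}3$. Here $|Z|=3$ and $H=3^{3+3}{:}13$ has a non-abelian normal Sylow subgroup, contrary to Lemma~\ref{lm:local}(4).
\item Row 27: $(L,G)=(\POm^+(8,3),\Omega(7,3))$ and $H\le3^6{:}2^4.\AGL(1,5)$. Here $|H\cap3^6|=3^3$, so an element of order $5$ in $H$ centralizes this subgroup. But it centralizes only $3^2$ elements of $3^6$.
\end{itemize}

\noindent{\bf Case 2:} $Z=1$.
Apply Proposition~\ref{pro:small}(3). If $T=\PSL(2,59)$, then $T$ is $2$-transitive on the $60$ vertices and $\Gamma$ is complete. So $T=\Sp(2m,q)$ with $q$ even and $m\ge3$ odd. Let $W$ be the totally isotropic $m$-space with $H\le O_2(T_W){:}(q^m-1).m$, and let $w=q^m$. Then $U=O_2(H)$ is a Sylow subgroup of $H$ of order $w$. By Lemma~\ref{lm:local}(4), $E=T_{uv}$ is a complement to $U$, of order $w-1$. It is irreducible on $W$ and fixes $W(u)\ne W$, so $V=W\oplus W(u)$.

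Identify both summands with $\F_w$ in such a way that the symplectic form is $\Tr(xy'+x'y)$, where $\Tr$ is the trace to $\F_q$, and $E$ consists of maps $(x,y)\mapsto(\lambda x^\sigma,\lambda^{-1}y^\sigma)$. Those with $\sigma=1$ form a cyclic subgroup $C$, whose index $e$ in $E$ divides $(m,w-1)$. The group $O_2(T_W)$ consists of the maps $(x,y)\mapsto(x+\phi(y),y)$ with $\phi$ self-adjoint. As an $E$-module it is $U_0\oplus U_1\oplus\dots\oplus U_{(m-1)/2}$, where
\[
U_0=\{y\mapsto ay\mid a\in\F_w\},\qquad U_i=\{y\mapsto ay^{q^i}+(ay)^{q^{m-i}}\mid a\in\F_w\}\quad(i\ge1),
\]
and $\lambda\in C$ acts on $U_i$ by multiplying $a$ by $\lambda^{1+q^i}$.

We claim that $1+q^i\not\equiv2^j\pmod{|C|}$ for $1\le i\le(m-1)/2$ and all $j$. This is clear if $e=1$, and also if $(w,|C|)=(64,21)$. In all other cases with $e>1$ we have $e+1\le w^{1/4}$, and so $|C|>w^{3/4}$. Since $w\equiv1\pmod{|C|}$, we may take $w^{-1/4}<2^j\le w^{3/4}$. The congruence would then make $|C|$ divide $1+q^i-2^j$ if $j\ge0$, and $2^{-j}(1+q^i)-1$ if $j<0$. These are nonzero integers of absolute value less than $w^{3/4}$, which proves the claim.

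Since $|C|>\sqrt w$, the $\F_2C$-module $U_0$ is irreducible, and by the claim it is not a composition factor of any other $U_i$. Hence $U=U_0$ or $U\le\bigoplus_{i\ge1}U_i$. The second alternative holds exactly when $z$ is orthogonal to $z^g$ for all $z\in V$ and $g\in U$. The same analysis applies to $U(u)$, with the two summands of $V$ interchanged, and the same alternative holds because $U(u)$ is conjugate to $U$. So $T=\langle E,U,U(u)\rangle$ either lies in $\GaL(2,w)$ or preserves the quadratic form $\Tr(xy)$. Both are impossible.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:main}.}
Let $\Gamma$ be non-normal, so that Assumption holds and $T$ is arc-transitive by Lemma~\ref{lm:local}. We may suppose that $\Gamma$ is not complete. If $A$ has a normal subgroup $K$ as in Proposition~\ref{pro:FPW}, then (3) or (4) holds by Lemmas~\ref{lm:Q}--\ref{lm:Lie}.

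Otherwise $S$ is a union of conjugacy classes, and the stabilizer of the vertex $1$ is $\Aut(G,S)\times\langle\iota\rangle$, where $\iota$ is the inversion map. Its normal subgroup $\mathrm{Inn}(G)$ acts nontrivially on $S$, and hence transitively. Its normal subgroup $\langle\iota\rangle$ is intransitive on $S$, as $|S|>2$, and hence acts trivially. Thus $S$ is a class of involutions. The group $T$ is generated by the left and right multiplications, and (2) holds.

The corollary follows, since $\Cay(G,S)$ is non-normal whenever $S$ is a union of conjugacy classes. \qed

\medskip
Finally we show that the bound $k\le3$ is attained infinitely often.

\begin{proposition}\label{pro:example}
Let $q=2^f$ with $f\equiv2\pmod4$ and $f\ge6$. Then $\A_{q-2}$ has a connected locally primitive Cayley graph of valency $q(q-1)/2$ for which $T=\A_{q+1}$.
\end{proposition}

\begin{proof}
Let $n=q+1$, and let $H=\SL(2,q)<\A_n$ act sharply $3$-transitively on the projective line. We have $n=n_1n_2$, where the numbers $n_1,n_2=2^{f/2}\pm2^{(f+2)/4}+1$ are coprime, greater than $1$ and congruent to $1$ modulo $4$. Identify the line with $\mz_{n_1}\times\mz_{n_2}$ so that a maximal dihedral subgroup $E$ of $H$ of order $2n$ consists of the maps $z\mapsto\pm z+c$. The involution $g\colon(x,y)\mapsto(x,-y)$ is an even permutation and normalizes $E$. It has $n_1$ fixed points, whereas an involution in $N_{\Sy_n}(H)=\mathrm{P\Gamma L}(2,q)$ has $1$ or $\sqrt q+1$. So $g$ does not normalize $H$. Hence $H\cap H^g=E$, and $\langle H,g\rangle=\A_n$ by the classification of $3$-transitive groups.

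Join two cosets $Hx$ and $Hy$ in $\A_n$ when $yx^{-1}\in HgH$. This gives a connected locally primitive graph of valency $|H:E|=q(q-1)/2$, on which $G=\A_{n-3}$ acts regularly. The graph is not complete, and the normal closure $T$ of $G$ in its automorphism group contains $\A_n$. Theorem~\ref{th:main} now gives $T=\A_n$.
\end{proof}

\end{document}
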